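\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bi}{\mathbf i}
\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
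\DeclareMathOperator{\dist}{dist}

\title[Absolutely continuous and fractal dissipation measures]{Absolutely continuous and fractal anomalous dissipation measures with time-independent forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth solutions of the Navier--Stokes equations, driven by time-independent forces converging in $C^\alpha$, which converge in a H\"older norm as the viscosity vanishes. Their local dissipation converges to the Duchon--Robert distribution of the limit, which is a nonzero measure. This measure can be made absolutely continuous in space and time, with bounded density, for any $\alpha<1$. It can also be given a support of prescribed fractional dimension. On $\T^4$ every spatial dimension in $(3,4]$ occurs, the limiting force does no work, and all but an arbitrarily small part of the energy is dissipated. On $\T^3$ the solutions are steady and every dimension in $(5/2,3]$ occurs. This answers both parts of an open question of Johansson and Sorella.
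\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=\R^d/\Z^d$, $d\in\{3,4\}$, consider the forced Navier--Stokes equations
\begin{equation}\tag{NS}\label{NS}
\partial_tv_\nu+v_\nu\cdot\nabla v_\nu+\nabla p_\nu=\nu\Delta v_\nu+F_\nu,\qquad \diver v_\nu=0 .
\end{equation}
For a weak solution $(v_0,p_0)$ with $\nu=0$, the Duchon--Robert distribution \cite{DR00} is the defect in the local energy balance,
\begin{equation}\label{e:DR}
\cD[v_0]=F_0\cdot v_0-\partial_t\frac{|v_0|^2}2-\diver\Big(v_0\Big(\frac{|v_0|^2}2+p_0\Big)\Big).
\end{equation}
We use the terminology of \cite{JSa}, specialized to smooth approximations.

\begin{definition}
Let $v_\nu$ be smooth solutions of \eqref{NS} on $[0,1]\times\T^d$ whose initial data converge in $L^2$ and whose forces converge in $L^1_tL^2_x$. An Euler solution $v_0\in L^3$ which is a distributional limit of $v_\nu$ is a \emph{weak physical solution}. A weak* limit $\mu$ of $\nu|\nabla v_\nu|^2$ in $(0,1)\times\T^d$ is an \emph{anomalous dissipation measure}. Its projection on the time axis is denoted by $\mu_T$.
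\end{definition}

Bru\`e and De Lellis \cite{BDL23} showed that the total dissipation can stay positive as $\nu\to0$ with forces bounded in $L^\infty_tC^\alpha_x$. Refinements are given in \cite{BCCDS,CP25,Li26}, including uniform bounds in $L^3_tC^{1/3-}_x$ in \cite{BCCDS}. These constructions are organized around one singular time. Cheskidov \cite{C23} obtained several further scenarios, among them dissipation which is absolutely continuous in time.

The closest results are those of Johansson and Sorella, who use time-independent forces converging in $C^\alpha$, $\alpha<1$. In \cite[Theorem A]{JSa} they find on $\T^4$ a bounded weak* limit $v_0$ with smooth, non-increasing energy and $\|v_0(0)\|_{L^2}=1$, for which $\mu$ has mass at least $1/4$. The singular part of $\mu_T$ is small, and $\mu-\cD[v_0]$ is small in $H^{-1}$. In \cite{JSb} they work on $\T^3$ and obtain a bounded density for $\mu_T$, again with weak* convergence of the velocities. Open Question 1 of \cite{JSa} asks for a weak physical solution in dimension $d\ge3$ with
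\begin{equation}\label{e:identity}
\nu|\nabla v_\nu|^2\weak\cD[v_0]\neq0 .
\end{equation}
It further asks whether $\cD[v_0]$ can then be absolutely continuous in space and time, or have a support of spatial dimension in $(d-1,d)$, as in the $\beta$-model \cite{FSN78}. We show that both can happen.

\begin{maintheorem}\label{t:A}
Let $\gamma\in(3,4]$, $\eta\in(0,1)$, and let $\alpha,\beta>0$ satisfy $4\beta<(\gamma-3)(1-\alpha)$. For every sufficiently small $\nu>0$ there are a smooth time-independent force $F_\nu$ and a smooth solution $v_\nu$ of \eqref{NS} on $[0,1]\times\T^4$, with $p_\nu=0$, such that the following hold.
\begin{enumerate}
\item As $\nu\to0$, without passing to a subsequence,
\[
F_\nu\to F_0\ \text{ in }C^\alpha(\T^4),\qquad v_\nu\to v_0\ \text{ in }C^\beta([0,1]\times\T^4),\qquad \nu|\nabla v_\nu|^2\weak\mu=\cD[v_0].
\]
\item We have $\int_{\T^4}F_0\cdot v_0(t)=0$ for every $t$. The energy $e(t)=\frac12\|v_0(t)\|_{L^2}^2$ is smooth and non-increasing, $e(0)=\frac12$, $e(1)\le\eta$, and $\mu_T=-e'(t)\,dt$.
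\item If $\gamma=4$, then $\mu$ has a bounded density with respect to $\cL^1\otimes\cL^4$. If $\gamma<4$, then $\supp\mu$ has Hausdorff dimension $\gamma+1$, and $\mu=dt\otimes\mu_t$, where $\supp\mu_t$ has Hausdorff dimension $\gamma$ whenever $e'(t)\ne0$.
\end{enumerate}
\end{maintheorem}

Since every $\alpha<1$ is allowed, this contains \cite[Theorem A]{JSa} with both errors equal to zero. In three dimensions we obtain steady solutions.

\begin{maintheorem}\label{t:B}
Let $\gamma\in(5/2,3]$, $\eta\in(0,1)$, and let $\alpha,\beta>0$ satisfy $\alpha+4\beta<2\gamma-5$. For every sufficiently small $\nu>0$ there are a smooth time-independent force $F_\nu$ and a smooth steady solution $v_\nu$ of \eqref{NS} on $\T^3$, with $p_\nu=0$, such that as $\nu\to0$
\[
F_\nu\to F_0\ \text{ in }C^\alpha(\T^3),\qquad v_\nu\to v_0\ \text{ in }C^\beta(\T^3),\qquad \nu|\nabla v_\nu|^2\weak\bar\mu .
\]
Here $\bar\mu$ is a probability measure on $\T^3$ and $\cD[v_0]=dt\otimes\bar\mu$. If $\gamma=3$, then $\bar\mu\le(1+\eta)\cL^3$. If $\gamma<3$, then $\supp\bar\mu$ has Hausdorff dimension $\gamma$.
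\end{maintheorem}

Adding dummy variables gives examples in every dimension $d\ge3$.

\begin{remark}
Some of these conclusions are optimal, while others leave room for improvement.
\begin{itemize}
\item The range of $\gamma$ in Theorem \ref{t:A} is the whole range possible for H\"older solutions. Indeed, testing \eqref{e:DR} with a cutoff shows that a space-time ball of radius $\rho$ has measure $O(\rho^{d+\beta})$; compare \cite{DDI}.
\item For $\gamma=3$ the density of $\bar\mu$ is within $2\eta$ of the constant $1$ in $L^1$. Proposition \ref{p:rigid} shows that for flows of our type it cannot be constant, or even continuous.
\item Open Question 2 of \cite{JSa} asks for \eqref{e:identity} with $\mu_T\ll\cL^1$ and uniform bounds in $L^3_tC^{1/3-}_x$. We obtain this with $L^\infty_tC^{1/4-}_x$ instead, so we do not settle that question. We also do not treat $\gamma\in(2,5/2]$ on $\T^3$, and our forces depend on $\nu$, as in \cite{BDL23,JSa,JSb}.
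\end{itemize}
\end{remark}

Both theorems come from the system
\begin{equation}\tag{S}\label{S}
\partial_zW(\theta)+\diver_{x,y}b=0,\qquad W(\theta)\partial_z\theta+b\cdot\nabla_{x,y}\theta=r\Delta_{x,y}\theta+f,
\end{equation}
for $\theta,f\colon\R^3\to\R$ and $b\colon\R^3\to\R^2$, where $W$ is an affine function and $r\ge0$. If $W\equiv1$, then $\theta$ is a passive scalar and $z$ acts as time, as in \cite{A78,JSa}. If $W$ is not constant, the second equation is essentially the third component of the steady equations \eqref{NS} for $v=(b,W(\theta))$. The scalar is then a component of the flow that carries it, which saves one dimension. This is related to the substitution principle of Munk and Prim \cite{MP47}.

We prescribe the level sets of $\theta$ and solve \eqref{S} explicitly for $b$. The only obstruction to doing so locally is one function of the level and of $z$, which we call the profile. It is a version of the effective diffusivity in level coordinates of Nakamura \cite{N96}. We realize a given profile by folding the level sets and placing smaller copies of the construction on the folds, until viscosity can take over. Realizing diffusion at one scale by a flow at the next is the mechanism of Armstrong and Vicol \cite{AV25}, for which uniform H\"older bounds on the scalar were proved in \cite{BSW26}. Nested space-time cells also appear in \cite{HR25}. In our construction the larger scales are at rest wherever the smaller ones act, which gives the bound on the force. We use no result from these works.

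\subsection*{Plan of the paper}
Section \ref{s:not} fixes notation, and Section \ref{s:blocks} contains the parameters and the building blocks. These are assembled into cells in Section \ref{s:cells}, and the limit $\nu\to0$ of a cell is studied in Section \ref{s:limit}. Theorems \ref{t:B} and \ref{t:A} are proved in Sections \ref{s:B} and \ref{s:A}. Section \ref{s:rigid} contains the obstruction to constant density.

\section{Notation}\label{s:not}

Points of $\R^3$ are written $(x,y,z)$, and $c$ denotes a value of $\theta$. We set $\nabla^\perp=(\partial_y,-\partial_x)$ and $e_1=(1,0)$. The symbol $\partial^j$ stands for any partial derivative of order $j$, $\dim$ for Hausdorff dimension, and $\mathbb B_\rho$ for any ball of radius $\rho$.

Let $Q_\delta=[\delta,1-\delta]^2$. We fix cutoffs $0\le\phi_\delta\le1$, supported in $Q_\delta$ and equal to $1$ on $Q_{2\delta}$, with $|\partial\phi_\delta|\le2/\delta$ and $|\partial^j\phi_\delta|\le C_j\delta^{-j}$. For an interval $I$, $\omega_I$ is a fixed smooth bump, rescaled to have integral one and support in the interior of $I$.

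The constants in $\lesssim$ depend only on the integers $k$ and $K$ chosen below. From Section \ref{s:limit} on, $C$ may depend on all fixed parameters, but not on $q$ or $\nu$.

\section{Construction of the building blocks}\label{s:blocks}

We treat two cases together. In the \emph{linear case}, used for Theorem \ref{t:A}, the only admissible $W$ is $W\equiv1$. In the \emph{nonlinear case}, used for Theorem \ref{t:B}, every affine $W$ with $1\le W\le2$ on $[0,1]$ is admissible.

\subsection{Choice of parameters}
By the hypotheses of the theorems there are $\bar\beta>\beta$ and $\kappa$ with
\[
2\bar\beta+\sigma<\kappa<\frac{1-\alpha}2,\qquad\text{where }\ \sigma=\begin{cases}(4-\gamma)\kappa&\text{in the linear case,}\\ 3-\gamma&\text{in the nonlinear case.}\end{cases}
\]
Let $A$ be the absolute constant of Proposition \ref{p:cell}. Choose $\eps\in(0,1)$ such that
\begin{equation}\label{e:eps}
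\kappa\ge2\bar\beta+\sigma+3\eps,\qquad\beta':=\bar\beta-A\eps>\beta,\qquad\alpha':=1-2\kappa-2A\eps>\alpha .
\end{equation}
Fix integers $K\ge34+6/\eps$ and $k\ge1+2K/\bar\beta$; in particular $k>8K$. Next fix $m_0\in4\N$ large compared with $k/\eta$, and finally $M_0$ large in terms of all previous choices. For $q\ge0$ put
\[
M_q=M_0^{(1+\eps)^q},\qquad m_q=m_0(q+1)^2,\qquad\delta_q=1/m_q,\qquad J_q=m_{q+1}^2+1 .
\]
Since $M_0$ is large, constants and fixed powers of $m_{q+1}$ are smaller than any fixed positive power of $M_q$, uniformly in $q$. We use this without comment.

Let $(X_q,D_q)=(1,\lceil M_q^\sigma\rceil)$ in the linear case and $(X_q,D_q)=(M_q^\sigma,1)$ in the nonlinear case. These numbers measure how sparse the cells are, horizontally and vertically. Choose $h_q,\ell_q$ with
\begin{equation}\label{e:hl}
h_q^{-1}\in m_qJ_q\N\cap[M_q^{\bar\beta},2M_q^{\bar\beta}],\qquad \ell_q^{-1}\in m_qJ_qD_q\N\cap[\tfrac12M_q^\kappa,M_q^\kappa].
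\end{equation}
A cell of generation $q$ will have width $a_q$, oscillation $H_q$ and height $L_q$, where
\begin{equation}\label{e:scales}
a_q=\prod_{j<q}M_j^{-1},\qquad H_q=\prod_{j<q}h_j\le a_q^{\bar\beta},\qquad L_q=\prod_{j<q}\ell_j\in[a_q^\kappa,2^qa_q^\kappa].
\end{equation}
Note that $M_q=M_0a_q^{-\eps}$. Finally set $\tau_0=M_0^{-2}$ and
\[
N_q=\Big\lfloor(1-10\delta_q)\frac{h_qM_q^2}{X_q}\Big\rfloor,\qquad\Theta_q=\frac{N_qh_q}{M_q^2\ell_q},\qquad\vartheta_q=\frac{(m_{q+1}-k-7)^2}{J_qD_q},\qquad\tau_{q+1}=\frac{\tau_q}{\vartheta_q\Theta_q}.
\]
Then $\tau_{q+1}/\tau_q\le(1+Ck\delta_q)X_qD_q\ell_qh_q^{-2}$ with an absolute constant $C$. By \eqref{e:eps} and the choice of $m_0$,
\begin{equation}\label{e:tau}
\tau_q\le M_q^{-2},\qquad \Xi_q:=\frac{\tau_qH_q^2}{L_q}\le(1+\eta)\,\tau_0\prod_{j<q}X_jD_j .
\end{equation}
Until the end of Section \ref{s:cells} we drop the index $q$ and write $+$ for the index $q+1$.

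\subsection{Devices}
Fix $r\ge0$ and an admissible $W$. For a function $n(c,z)$ let
\[
\cP[n]=-\partial_c^2(W^3n).
\]

\begin{definition}
Let $n\in C^5(\R^2)$ be supported in $Q_\delta$. A \emph{device} on $I=[x_0,x_1]$ with \emph{profile} $n$ is a solution $(\theta,b,f)\in C^3\times C^3\times C^1$ of \eqref{S} on $\R^3$ such that $\theta\in[\delta,1-\delta]$ on $I\times Q_\delta$ and
\[
\theta=y,\qquad f=0,\qquad b=\mathbf 1_{\{x>x_1\}}\,\cP[n](y,z)\,e_1\qquad\text{outside }I\times Q_\delta .
\]
\end{definition}

For any function $P(c,z)$, the field $P(\theta,z)\nabla^\perp\theta$ is divergence free and tangent to the level sets of $\theta$. It can therefore be added to $b$ without affecting \eqref{S}. We call such a field a \emph{through-flow}. It equals $P(y,z)e_1$ in regions where $\theta=y$.

This lets us join two devices \emph{in series} when the interval of the first lies to the left of that of the second. We use $(\theta_1,b_1,f_1)$ on the left and $(\theta_2,\,b_2+\cP[n_1](\theta_2,z)\nabla^\perp\theta_2,\,f_2)$ on the right. The result is a device with profile $n_1+n_2$.

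Every profile $n$ is realized by a \emph{forced device} on $I$, namely
\begin{equation}\label{e:forced}
\theta=y,\qquad f=\omega_I(x)\,\partial_c(W^3n)(y,z),\qquad b=\Big(\cP[n](y,z)\int_{-\infty}^x\omega_I,\ f\Big).
\end{equation}
We use it only for very small profiles. Devices with $f=0$ come from the next lemma.

\begin{lemma}\label{l:graph}
Let $\zeta(x,c,z)\in C^6$ be supported in $I\times Q_\delta$, with $1+\partial_c\zeta>0$. Suppose that $\int\zeta\,dx=\partial_c^2(W^2U)$, where $U(c,z)\in C^7$ and $\partial_c\partial_zU$ is supported in $Q_\delta$. Put $Z=c+\zeta$ and define $\theta$ by $\theta(x,Z(x,c,z),z)=c$. Then there is $b$ such that $(\theta,b,0)$ is a device on $I$ with profile
\[
\partial_c\partial_zU+rW^{-3}\cE[\zeta],\qquad\text{where}\quad\cE[\zeta]=\int_\R\Big(\frac{1+Z_x^2}{Z_c}-1\Big)dx .
\]
\end{lemma}

\begin{proof}
In the coordinates $(x,c,z)$, every vector field $V$ on $\R^3$ satisfies
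\[
Z_c\diver V=\partial_x(Z_cV^{(1)})+\partial_c(Z_c\,V\cdot\nabla\theta)+\partial_z(Z_cV^{(3)}),
\]
and $\nabla\theta=(-Z_x,1,-Z_z)/Z_c$. In particular $Z_c\Delta_{x,y}\theta=\mathcal A:=\partial_c\big((1+Z_x^2)/Z_c\big)-Z_{xx}$. Define
\begin{equation}\label{e:b}
b^{(1)}=-\frac1{Z_c}\int_{-\infty}^x\big(WZ_{cz}+r\,\partial_c\mathcal A\big)\,dx',\qquad b^{(2)}=Z_xb^{(1)}+WZ_z+r\mathcal A,
\end{equation}
and let $V=(b,W(\theta))$. The second formula says that $Z_cV\cdot\nabla\theta=r\mathcal A$, and the first then says that $\diver V=0$. This is \eqref{S} with $f=0$. To the right of $I$ we have $b^{(2)}=0$ and
\[
b^{(1)}=-W\partial_z\partial_c^3(W^2U)-r\,\partial_c^2\cE[\zeta].
\]
It remains to note that $W\partial_c^3(W^2U)=\partial_c^2(W^3\partial_cU)$ for affine $W$.
\end{proof}

The profile records the dissipation. Consider a device on an interval $I\subset(0,1)$ and let $\Psi''=W^{-3}$. Multiply the second equation of \eqref{S} by $\Psi'(\theta)$ and integrate over $(0,1)^3$. The left side becomes the outgoing flux $\iint\cP[n]\Psi=-\iint n$. Hence
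\begin{equation}\label{e:entropy}
r\int_{(0,1)^3}\frac{|\nabla_{x,y}\theta|^2}{W(\theta)^3}=\iint n+r\int_0^1W^{-3}+\int_{(0,1)^3}\Psi'(\theta)f .
\end{equation}

\subsection{Profiles}
Let $S\in C^{k-2}(\R)$ be the cardinal B-spline of order $k$, that is, the convolution of $k$ copies of $\mathbf 1_{[0,1]}$. It is supported in $[0,k]$ and its integer translates sum to one. With $\mathcal I=\{4,\dots,m-k-4\}$, let $\cN=\cN_q$ be the set of functions
\[
n(c,z)=\sum_{i,j\in\mathcal I}u_{ij}\,S(mc-i)\,S(mz-j),\qquad0\le u_{ij}\le\tau .
\]
They are supported in $Q_{4\delta}$ and satisfy $0\le n\le\tau$.

We write $n\sim n'$ if $\int(n-n')\,dz\equiv0$ and, in the nonlinear case, also $\int(n-n')\,dc\equiv0$. With $\omega=\omega_{[\delta,2\delta]}$, define $\Pi=\Pi_q$ by
\[
\Pi n(c,z)=\omega(z)\int n(c,z')\,dz'+\omega(c)\int n(c',z)\,dc'-\omega(c)\omega(z)\iint n .
\]
Then $\Pi n\sim n$, and $\Pi n$ vanishes on $Q_{2\delta}$.

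A \emph{brick} is a rectangle $B=(c_B,c_B+h)\times(z_B,z_B+\ell)$. For $n$ supported in the unit square we put $[n]_B(c,z)=n\big((c-c_B)/h,(z-z_B)/\ell\big)$. Given a brick, a point $(x_*,y_*)$ and a rotation $R$ of the plane, consider the change of variables
\begin{equation}\label{e:scaling}
\begin{gathered}
(x,y)=(x_*,y_*)+M^{-1}R(\tilde x,\tilde y),\qquad z=z_B+\ell\tilde z,\\
\theta=c_B+h\tilde\theta,\qquad b=(M\ell)^{-1}R\tilde b,\qquad f=h\ell^{-1}\tilde f .
\end{gathered}
\end{equation}
Then $(\theta,b,f)$ solves \eqref{S} if and only if $(\tilde\theta,\tilde b,\tilde f)$ solves it with $r_+=r\ell M^2$ and the admissible function $W_B=W(c_B+h\,\cdot)$. The image of $(0,1)^3$ is called a \emph{box}, and the image of $[\delta_+,1-\delta_+]^3$ is its \emph{core}. Under \eqref{e:scaling}, the through-flow $\cP[n](\tilde\theta,\tilde z)\nabla^\perp\tilde\theta$, with $\cP$ defined by $W_B$, becomes
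\begin{equation}\label{e:tf}
\frac\Theta N\,\cP\big[[n]_B\big](\theta,z)\,\nabla^\perp\theta .
\end{equation}

\section{Construction of the cells}\label{s:cells}

\begin{proposition}\label{p:cell}
There is an absolute constant $A$ with the following property. For every $q\ge0$, $r\in(0,1]$, admissible $W$ and $n\in\cN$, there is a device $(\theta,b,f)$ on $[\delta,1-\delta]$, called a \emph{cell} of generation $q$ with data $(r,W,n)$, whose profile $\bar n$ and through-flow $T=\cP[\bar n](\theta,z)\nabla^\perp\theta$ satisfy the following.
\begin{enumerate}
\item[(C1)] $|\partial^j(\bar n-\Pi n)|\lesssim rM^{j+2}$ for $j\le k-4$.
\item[(C2)] There are finitely many disjoint boxes in $[\delta,1-\delta]^3$, possibly none. In each of them $(\theta,b,f)$ is the image under \eqref{e:scaling} of $(\tilde\theta,\tilde b+\iota\tilde T,\tilde f)$, where $0\le\iota\le M^2$ and $(\tilde\theta,\tilde b,\tilde f)$ is a cell of generation $q+1$ with data $(r_+,W_B,n_B)$ and through-flow $\tilde T$.
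\item[(C3)] There is a function $\bar\theta$ with $\|\bar\theta-y\|_{C^3}\le M^A$ which equals $c_B+h\tilde y$ in each box. Let $E$ be the union of the cores of the boxes. Then $T=0$ on $E$, while outside $E$
\[
\theta=\bar\theta,\qquad|\partial^jb|+|\partial^jT|\le M^{A-3}\quad(j\le3),\qquad|f|+|\nabla f|\le M^{17}\min\{r,M^{-K}\}.
\]
\item[(C4)] For $r<M^{-K}$ we have $\bar n=\Pi n$, and $\bar\theta$, the boxes, $W_B$ and $n_B$ do not depend on $r$. If also $r_+<M_+^{-K}$, then $b$ is affine in $r$ outside $E$.
\end{enumerate}
\end{proposition}

\subsection{Plan of the proof}
A cell consists of four devices in series. The first folds the level sets and contains the smaller cells. The second changes the resulting profile to the equivalent profile $\Pi n$. This is what allows cells to be put in a row, since the through-flow of one cell then avoids the fine structure of the next. The third is a fine corrugation which realizes a small part $n^\flat$ of the profile directly by viscosity, and compensates the viscous terms of the other devices. The fourth is a forced device which removes the remaining error.

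We need two lemmas, proved in Subsection \ref{ss:lemmas}.

\begin{lemma}\label{l:split}
Let $n\in\cN$, and let $\lambda=0$ or $\lambda\ge M^{-K}$. There are a function $0\le n^\flat\le n$, finitely many disjoint bricks $B\subset Q_{3\delta}$ and $n_B\in\cN_+$ such that
\begin{equation}\label{e:split}
n\sim n^\flat+\Theta\sum_B[n_B]_B .
\end{equation}
Moreover $n^\flat\ge\lambda$ on every brick, and everywhere
\begin{equation}\label{e:flat}
n^\flat\lesssim\lambda,\qquad|\partial^jn^\flat|\lesssim M^{2j}(n^\flat+\lambda M^{-K})\quad(j\le k-2).
\end{equation}
In the variable $m_+z/\ell$, each brick starts at an integer and meets $JD\Z+[0,J)$.
\end{lemma}

\begin{lemma}\label{l:reg}
Let $\Gamma\in C^{K+6}([0,1]^2)$ satisfy $0<\Gamma\le M^8$ and $|\partial^j\Gamma|\lesssim M^{4j}\Gamma$ for $j\le K+6$. Assume that $\Gamma\lesssim M^{7-K}$ outside $Q_{3\delta}$. For every interval $I$ of length $\delta$ there is $\zeta$ supported in $I\times Q_\delta$ with
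\[
\int\zeta\,dx=0,\qquad|\partial_c\zeta|\le\tfrac12,\qquad|\partial^j\zeta|\lesssim M^{13j}\quad(j\le6),\qquad\|\cE[\zeta]-\Gamma\|_{C^2([0,1]^2)}\lesssim M^{16-K}.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{p:cell}}
Call the cell \emph{viscous} if $r\ge M^{-K}$. Apply Lemma \ref{l:split} with $\lambda=rM^7$ if the cell is viscous, and with $\lambda=0$ otherwise.

If there is at least one brick, then $r\le M^{-7}$: in the viscous case this follows from $\lambda\le n^\flat\le1$ on the brick. Thus $2r\le r_+\le1$, and we may argue by induction on $\lfloor\log_2(1/r)\rfloor$. For each brick $B$ we therefore have a cell of generation $q+1$ with data $(r_+,W_B,n_B)$ and profile $\bar n_B$. Since $\Theta r_+=Nhr\le rM^2$ and $M_+\le M^2$, property (C1) for these cells gives
\begin{equation}\label{e:w+}
w_+:=\Theta\sum_B[\bar n_B-\Pi_+n_B]_B,\qquad|\partial^jw_+|\lesssim rM^{3j+6}\quad(j\le k-4).
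\end{equation}
The proof of (C1) below does not use \eqref{e:w+}, so constants do not grow in the induction.

Let $I_1=[\delta,1-4\delta]$, and let $I_2,I_3,I_4$ be the next three intervals of length $\delta$.

\medskip
\noindent\textbf{Step 1: Folding the level sets.}
Let $\varsigma=(h^2M^2-1)^{1/2}$. Take a triangular wave with mean zero, slopes $\pm\varsigma$ and period $\delta^2/\varsigma$. Restrict it to a whole number of periods, starting at a zero and filling $I_1$ up to a gap of between one and two periods at each end. Mollify it at scale $\delta^3/(10\varsigma)$. We obtain a smooth $g$ supported in $I_1$ with
\[
\int g=0,\qquad|g|\le\delta^2,\qquad|g^{(j)}|\lesssim\delta^2M^j .
\]
Moreover $g'=\pm\varsigma$ on disjoint intervals $I'$, each of length at least $\delta^2/(5\varsigma)$, whose total length is at least $1-7\delta$.

Apply Lemma \ref{l:graph} to $\zeta_1=\phi_\delta(c,z)g(x)$ with $U=0$, and call the device $(\theta_1,b_1,0)$. For $(c,z)\in Q_{2\delta}$, formula \eqref{e:b} gives $b_1=(0,-rg''(x))$. Hence $b_1$ vanishes on each set
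\[
\{x\in I',\ c_B<y-g(x)<c_B+h\}\times(z_B,z_B+\ell),
\]
and on this set $\theta_1=y-g(x)$ is affine with gradient of length $hM$.

The first factor is a parallelogram whose long sides are level lines of $\theta_1$ at distance $1/M$. Between these sides it contains a rectangle of length at least $|I'|hM-h$, where $|I'|hM\ge\delta^2/5$. We cut from this rectangle at least $(1-\delta)|I'|hM^2/X$ rectangles of size $(X/M)\times(1/M)$, which we call \emph{slots}. For each brick this gives at least $N$ slots. We keep exactly $N$ of them and choose in each a square of side $1/M$. The products of these squares with $(z_B,z_B+\ell)$ are the boxes of (C2). We choose the rotations in \eqref{e:scaling} so that $\theta_1=c_B+h\tilde y$ in each box. Since the bricks are disjoint, the slots present at any height $z$ are disjoint.

\medskip
\noindent\textbf{Step 2: Inserting the smaller cells.}
The $N$ boxes of a brick $B$ cut the band $\{(\theta_1,z)\in B\}$ into $N+1$ pieces. Number the boxes and the pieces from left to right, starting from $0$. In box number $\iota$, replace $(\theta_1,b_1,0)$ by the image of $(\tilde\theta,\tilde b+\iota\tilde T,\tilde f)$, where $(\tilde\theta,\tilde b,\tilde f)$ is the cell associated with $B$. In piece number $\iota$, add to $b_1$ the through-flow
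\[
\iota\,\frac\Theta N\,\cP\big[[\bar n_B]_B\big](\theta_1,z)\,\nabla^\perp\theta_1 .
\]
By \eqref{e:tf} and the definition of a device, these prescriptions agree near the two faces of a box which cross the band. Near the boundary of the band nothing has changed. We obtain a device on $I_1$ with profile
\begin{equation}\label{e:n1}
rW^{-3}\cE[\zeta_1]+\Theta\sum_B[\Pi_+n_B]_B+w_+ .
\end{equation}

\medskip
\noindent\textbf{Step 3: Changing the profile.}
Let
\[
n^*=\Pi n-n^\flat-\Theta\sum_B[\Pi_+n_B]_B,\qquad U(c,z)=\int_0^c\!\!\int_0^zn^*,\qquad\zeta_2=\omega_{I_2}(x)\,\partial_c^2(W^2U).
\]
By \eqref{e:split}, $n^*\sim0$. In the nonlinear case $U$ is therefore supported in $Q_\delta$. In the linear case $\partial_cU$ is supported in $Q_\delta$ and $W\equiv1$. In both cases $\zeta_2$ is supported in $I_2\times Q_\delta$.

We have $\Theta\tau_+=\tau/\vartheta\lesssim DM^{-2}$, and each of $m_+^2D$, $m_+/h$, $m_+/\ell$ is at most $M^{1/2}$. The function $n^\flat$ is a spline with coefficients at most $\tau$ and mesh at least $M^{-1/2}$, see \eqref{e:nflat}. Consequently $|\partial^jn^*|\lesssim M^{(j-3)/2}$ for $j\le k-2$. Since $\partial^j\zeta_2$ involves at most $j+1$ derivatives of $n^*$, we get $|\partial^j\zeta_2|\lesssim mM^{(j-2)/2}$ for $j\le k-3$. Thus for $i=1,2$ and $j\le k-4$,
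\begin{equation}\label{e:zeta}
|\partial_c\zeta_i|\le\tfrac12,\qquad|\partial^j\partial_c\zeta_i|\lesssim M^j,\qquad|\partial^j\partial_x\zeta_i|\lesssim M^{j+1}.
\end{equation}
Lemma \ref{l:graph} gives a device on $I_2$ with profile $n^*+rW^{-3}\cE[\zeta_2]$. Together with \eqref{e:n1}, the first two devices in series have profile
\begin{equation}\label{e:n12}
\Pi n-n^\flat+w_++w,\qquad w:=rW^{-3}\big(\cE[\zeta_1]+\cE[\zeta_2]\big).
\end{equation}
By \eqref{e:zeta}, $|\partial^jw|\lesssim rM^{j+2}$ for $j\le k-4$.

\medskip
\noindent\textbf{Step 4: The viscous terms.}
Let $\Phi=\sum_B[\phi_{\delta_+/2}]_B$ if the cell is viscous, and $\Phi\equiv1$ otherwise. On $I_3\cup I_4$ we place a device with profile
\[
n^\circ=n^\flat-w_+-\Phi w .
\]
By \eqref{e:n12}, the whole cell then has profile $\bar n=\Pi n+(1-\Phi)w$, which proves (C1).

If the cell is not viscous, then $n^\flat=0$ and $\|n^\circ\|_{C^2}\lesssim rM^{12}$. We realize $n^\circ$ by the forced device \eqref{e:forced} on $I_4$. It has $\|f\|_{C^1}\le rM^{13}$.

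If the cell is viscous, then $w_++\Phi w$ is supported in the bricks, where $n^\flat\ge rM^7$. By \eqref{e:w+} and the bound on $w$,
\[
|\partial^j(w_++\Phi w)|\lesssim M^{3j-1}n^\flat\qquad(j\le k-4).
\]
In particular $\frac12n^\flat\le n^\circ\le2n^\flat$. By \eqref{e:flat}, the function
\[
\Gamma=r^{-1}W^3(n^\circ+\lambda M^{-K})
\]
satisfies the hypotheses of Lemma \ref{l:reg}. Let $\zeta_3$ be given by that lemma on $I_3$. Lemma \ref{l:graph} with $U=0$ gives a device with profile $rW^{-3}\cE[\zeta_3]$. The remainder $n^\circ-rW^{-3}\cE[\zeta_3]$ is supported in $Q_\delta$ and has $C^2$ norm $\lesssim M^{16-K}$. We realize it by the forced device on $I_4$, which has $\|f\|_{C^1}\le M^{17-K}$.

\medskip
\noindent\textbf{Step 5: Conclusion.}
Property (C2) holds by Step 2. Let $\bar\theta$ be the scalar of the cell with $\theta_1$ restored in the boxes. On the core of a box belonging to $B$, the point $(\theta,z)$ lies in the image of $Q_{\delta_+}$ in $B$. On this rectangle $\Phi=1$ and $\Pi n=0$, so $\bar n$ and $\cP[\bar n]$ vanish there. Hence $T=0$ on $E$.

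Each $\zeta_i$ satisfies $|\partial_c\zeta_i|\le\frac12$ and $|\partial^j\zeta_i|\lesssim M^{13j}$ for $j\le6$, and every profile used above has $C^5$ norm at most $M^{100}$. The function $\bar\theta$, and outside $E$ the fields $b$ and $T$, are obtained from these by inverting $c\mapsto c+\zeta_i$, by \eqref{e:forced} and \eqref{e:b}, and by adding through-flows. Their derivatives up to order three are therefore bounded by a power of $M$ with an absolute exponent. This fixes $A$, and together with Step 4 it proves (C3).

If the cell is not viscous, then $\Phi\equiv1$, there is no $\zeta_3$, and the bricks, $n_B$, $\zeta_1$ and $\zeta_2$ do not depend on $r$. If the smaller cells are not viscous either, then $\bar n_B=\Pi_+n_B$, and all the formulas for $b$ outside $E$ are affine in $r$. This proves (C4). \qed

\subsection{Proofs of Lemmas \ref{l:split} and \ref{l:reg}}\label{ss:lemmas}

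\begin{proof}[Proof of Lemma \ref{l:split}]
We use the classical refinement formula for B-splines. For an integer $R\ge1$, cutting each factor $\mathbf 1_{[0,1]}$ of $S$ into $R$ equal pieces gives
\begin{equation}\label{e:refine}
S(t)=\sum_is^R_i\,S(Rt-i),\qquad s_i^R=R^{1-k}\,\#\big\{(i_1,\dots,i_k)\in\{0,\dots,R-1\}^k:\ i_1+\dots+i_k=i\big\}.
\end{equation}
The sum of $s_i^R$ over any residue class modulo $R$ is $1$. Hence refinement keeps the coefficients of a spline in $[0,\tau]$. A tuple with positive sum $i$ arises from a tuple with sum $i-1$ by increasing one of $k$ entries. Using also the symmetry of the coefficients, we get $s_i^R\le k\,s^R_{i\pm1}$, except at one endpoint for each sign, where $s_i^R=R^{1-k}$.

\emph{Definition of $n^\flat$.} By \eqref{e:hl}, $R_1=m_+/(hJm)$ and $R_2=m_+/(\ell JDm)$ are integers. Both exceed $M^{\bar\beta/2}$, so $R_1^{1-k},R_2^{1-k}\le M^{-K}$. Refining by these factors, we write
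\[
n=\sum_{\bi\in\Z^2}u_\bi S_\bi,\qquad S_\bi(c,z)=S\Big(\frac{m_+c}{hJ}-i_1\Big)S\Big(\frac{m_+z}{\ell JD}-i_2\Big).
\]
The inequality for $s_i^R$ gives $u_\bi\le ku_{\bi'}+M^{-K}$ for nearest neighbours $\bi,\bi'$. Therefore
\begin{equation}\label{e:harnack}
u_\bi\lesssim u_{\bi'}+M^{-K}\qquad\text{if }|\bi-\bi'|_\infty\le k .
\end{equation}
Call $\bi$ \emph{deep} if $u_{\bi'}\ge\lambda$ whenever $|\bi-\bi'|_\infty\le k$. Put
\begin{equation}\label{e:nflat}
n^\flat=\sum_{\bi\text{ deep}}\lambda S_\bi+\sum_{\bi\text{ not deep}}u_\bi S_\bi,\qquad n^\sharp=n-n^\flat=\sum_{\bi\text{ deep}}(u_\bi-\lambda)S_\bi .
\end{equation}
If $\lambda=0$, every index is deep and $n^\flat=0$. Otherwise \eqref{e:harnack} shows that the coefficients of $n^\flat$ are $\lesssim\lambda$. The spline $S$ is positive on $(0,k)$ and vanishes to order exactly $k-1$ at the endpoints. Hence
\[
|S^{(j)}|\lesssim S^{1-j/(k-1)}\le M^j(S+M^{1-k})\qquad(j\le k-2).
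\]
At most $k^2$ of the $S_\bi$ are nonzero at any point, so \eqref{e:flat} follows.

If $\bi$ is deep, the coefficients of $n^\flat$ are at least $\lambda$ within distance $k$ of $\bi$. Thus $n^\flat\ge\lambda$ on $\supp S_\bi$ enlarged by one mesh step in each direction. Since $m_+\le J$, this set contains every brick which meets $\supp S_\bi$.

\emph{Definition of the bricks.} Let $\Lambda=\{(i,j)\in\Z^2:j\equiv m_+i\bmod J\}$. This lattice is generated by the orthogonal vectors $(1,m_+)$ and $(m_+,-1)$, so its nonzero elements have maximum norm at least $m_+$. The open squares $\mathbf s+(0,m_+)^2$, $\mathbf s\in\Lambda$, are therefore disjoint. In the variables $(m_+c/h,m_+z/\ell)$ they are bricks. Every row and every column of $\Z^2$ contains exactly one point of $\Lambda$ per period $J$. Consequently every column $\{i=\text{const}\}$ of
\[
\mathcal G=(\Lambda+\mathcal I_+^2)\cap\big\{(i,j):j\in JD\Z+[0,J)\big\}
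\]
is $JD$-periodic with density $\vartheta$. If $D=1$, the same holds for every row.

Refining by the factors $J$ and $JD$, write $n^\sharp=\sum u^\sharp_{ij}\,S(m_+c/h-i)\,S(m_+z/\ell-j)$, and set
\[
\hat n=\vartheta^{-1}\sum_{(i,j)\in\mathcal G}u^\sharp_{ij}\,S(m_+c/h-i)\,S(m_+z/\ell-j).
\]
For fixed $i$, the sum of $u^\sharp_{ij}$ over a residue class of $j$ modulo $JD$ does not depend on the class, by \eqref{e:refine}. Hence $\int\hat n\,dz=\int n^\sharp\,dz$. If $D=1$, the same argument applies to $\int dc$. So $\hat n\sim n^\sharp$.

Grouping the terms according to $\mathbf s\in\Lambda$ gives $\hat n=\Theta\sum_B[n_B]_B$, where the coefficients of $n_B$ are at most $\tau/(\vartheta\Theta)=\tau_+$. Thus $n_B\in\cN_+$. We keep only the bricks with $n_B\ne0$. Each of them contains a point of $\mathcal G$, and meets $\supp S_\bi\subset Q_{4\delta}$ for some deep $\bi$ with $u_\bi>0$. This gives the remaining assertions.
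\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reg}]
Cutting off a sine wave of frequency $M^{13}$, we find a smooth $g$ supported in $I$, odd about its midpoint, with $\int(g')^2=1$ and $|g^{(j)}|\lesssim M^{13j-12}$. Since $\int g=0$, every function $\varrho(c,z)$ with $|\varrho_cg|<1$ satisfies
\begin{equation}\label{e:Eg}
\cE[\varrho g]=\int\frac{\varrho^2(g')^2+\varrho_c^2g^2}{1+\varrho_cg}\,dx .
\end{equation}
For $\varrho=\sqrt\Gamma\,e^\xi$ write this as $\varrho^2\mathcal Q[\xi]$.

Let $\|\cdot\|_j$ be the $C^j$ norm in the variables $(M^4c,M^4z)$, and let $j\le K+5$. If $\|\xi\|_{j+1}\lesssim1$, then $\|\varrho\|_j+\|\varrho_c/\varrho\|_j\lesssim M^4$. Hence $\varrho_cg$ and $(\varrho_cg/\varrho)^2$ are $O(M^{-4})$ in $\|\cdot\|_j$, uniformly in $x$. For $\|\xi\|_{j+1},\|\xi'\|_{j+1}\lesssim1$ it follows that
\[
\|\log\mathcal Q[\xi]\|_j\lesssim M^{-4},\qquad\|\log\mathcal Q[\xi]-\log\mathcal Q[\xi']\|_j\lesssim M^{-4}\|\xi-\xi'\|_{j+1}.
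\]
Set $\xi_0=0$ and $\xi_{i+1}=-\frac12\log\mathcal Q[\xi_i]$. By induction, $\|\xi_{i+1}-\xi_i\|_{K+5-i}\lesssim M^{-4(i+1)}$ for $i\le K$.

Take $\varrho=\sqrt\Gamma\,e^{\xi_K}$ and $\zeta=\phi_\delta\varrho g$. On $Q_{2\delta}$ we have $\cE[\zeta]=\Gamma e^{2(\xi_K-\xi_{K+1})}$, which gives the required $C^2$ bound there. Outside $Q_{3\delta}$, formula \eqref{e:Eg} gives $|\partial^j\cE[\zeta]|+|\partial^j\Gamma|\lesssim M^{4j}\Gamma\lesssim M^{15-K}$ for $j\le2$. The bounds on $\zeta$ follow from those on $\varrho$ and $g$.
\end{proof}

\section{The vanishing viscosity limit of a cell}\label{s:limit}

Fix an admissible $W$ and $0\ne n\in\cN_0$. For $\nu<M_0^{-K}$ let $(\theta_\nu,b_\nu,f_\nu)$ be the cell of generation $0$ with data $(\nu,W,n)$. By (C4) its profile is $\Pi_0n$, so it is independent of $\nu$ outside $E_0=[\delta_0,1-\delta_0]^3$. Set
\[
G_\nu=\big(W(\theta_\nu)\partial_zb_\nu+b_\nu\cdot\nabla_{x,y}b_\nu-\nu\Delta b_\nu,\ -\nu\partial_z^2W(\theta_\nu)\big).
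\]
By \eqref{S}, the field $u_\nu=(b_\nu,W(\theta_\nu))$ satisfies
\begin{equation}\label{e:u}
\diver u_\nu=0,\qquad u_\nu\cdot\nabla u_\nu-\nu\Delta u_\nu=G_\nu+(0,0,W'f_\nu).
\end{equation}
Let $\gamma_0=\gamma-1$ in the linear case and $\gamma_0=\gamma$ in the nonlinear case.

\begin{proposition}\label{p:limit}
The following hold on $[0,1]^3$ as $\nu\to0$.
\begin{enumerate}
\item $\theta_\nu$ and $b_\nu$ converge in $C^\beta$, and $G_\nu$ converges in $C^\alpha$.
\item $|f_\nu|+|\nabla f_\nu|+\nu\big(|\nabla b_\nu|^2+|\partial_z\theta_\nu|^2+|\partial_z^2\theta_\nu|\big)\le C\nu^{1/3}$.
\item $\nu|\nabla\theta_\nu|^2\weak\mu_*$, where $\mu_*$ is supported in $E_0$ and has mass at least $\iint n$.
\item If $\sigma=0$, then $\mu_*\le(1+\eta)\,\tau_0\,(\max_{[0,1]}W)^3\,\cL^3$.
\item If $\sigma>0$, then $\dim\supp\mu_*\le\gamma_0$, and $\mu_*(\mathbb B_\rho)\le C_s\rho^s$ for all $\rho\le1$ and $s<\gamma_0$.
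\end{enumerate}
\end{proposition}

\begin{proof}
Iterating (C2) produces disjoint boxes of generation $q$, of size $a_q\times a_q\times L_q$. Let $E_q$ be the union of their cores. The cells in these boxes have viscosity $r_q=\nu L_q/a_q^2$, and $E_q$ is empty unless $r_q\le1$.

\medskip
\noindent\textbf{Step 1: Pointwise bounds.}
By (C3), the through-flow of a cell vanishes on the cores of its smaller cells. On a core of generation $q$, the field $b_\nu$ is therefore a rescaling of $\tilde b+\iota\tilde T$ for that cell alone, with $\iota\le M_q^2$. So on $E_q\setminus E_{q+1}$, for $i+j\le3$,
\[
|\nabla_{x,y}^i\partial_z^j\theta_\nu|\le CM_q^Aa_q^{-i}L_q^{-j},\qquad|\nabla_{x,y}^i\partial_z^jb_\nu|\le CM_q^Aa_q^{1-i}L_q^{-1-j}.
\]
On this set $\nu\le a_q^2/L_q$. Using $a_q\le L_q$, \eqref{e:eps} and \eqref{e:scales}, we obtain for $j=0,1$
\begin{equation}\label{e:pointwise}
|\nabla^jG_\nu|\le CM_q^{2A}a_q^{1-j}L_q^{-2}\le Ca_q^{\alpha'-j},\qquad|\nabla^jb_\nu|\le Ca_q^{1/2-j}.
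\end{equation}
Outside $E_0$ the same bounds hold with $q=0$. Since $\nu\le a_q^{3/2}$,
\[
\nu\big(|\nabla b_\nu|^2+|\partial_z\theta_\nu|^2+|\partial_z^2\theta_\nu|\big)\le C\nu M_q^{2A}L_q^{-2}\le C\nu a_q^{-1}\le C\nu^{1/3}.
\]
Finally, (C3) and the choice of $K$ give
\[
|f_\nu|+|\nabla f_\nu|\le\frac{C}{a_qL_q}M_q^{17}\big(r_qM_q^{-K}\big)^{1/2}\le C\nu^{1/2}a_q^{-3}M_q^{17-K/2}\le C\nu^{1/2}.
\]
This proves (2).

\medskip
\noindent\textbf{Step 2: H\"older bounds and convergence.}
Consider a segment of length $\rho\in[a_{q+1},a_q)$. By \eqref{e:pointwise}, $|\nabla G_\nu|\le Ca_q^{\alpha'-1}$ outside $E_{q+1}$ and $|G_\nu|\le Ca_{q+1}^{\alpha'}$ on $E_{q+1}$. Cut the segment at its first and last points in $E_{q+1}$, if there are any. We find that the values of $G_\nu$ at its endpoints differ by at most $C\rho^{\alpha'}$. Thus $G_\nu$ is bounded in $C^{\alpha'}$, and in the same way $b_\nu$ is bounded in $C^{1/2}$.

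By (C2) and (C3), $\theta_\nu-y=\sum_q\theta_{\nu,q}$, where $\theta_{\nu,q}$ is the sum of the rescaled functions $\bar\theta-y$ over the boxes of generation $q$. These have disjoint supports, so $|\nabla^j\theta_{\nu,q}|\le CM_q^AH_qa_q^{-j}\le Ca_q^{\beta'-j}$ for $j=0,1$. Hence $\|\theta_{\nu,q}\|_{C^\beta}\le Ca_q^{\beta'-\beta}$, which is summable.

Fix $q$. For small $\nu$ we have $r_j<M_j^{-K}$ for all $j\le q+1$. By (C4), the boxes up to generation $q+1$ and the functions $\theta_{\nu,0},\dots,\theta_{\nu,q}$ are then independent of $\nu$. So $\theta_\nu$ converges in $C^\beta$, to a limit $\theta_0$. Outside $E_{q+1}$ the fields $b_\nu$ and $G_\nu$ are polynomials in $\nu$ with bounded coefficients, and on $E_{q+1}$ they are uniformly small for large $q$ by \eqref{e:pointwise}. They therefore converge uniformly, and (1) follows by interpolation. From now on, the boxes and the sets $E_q$ are those obtained for small $\nu$.

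\medskip
\noindent\textbf{Step 3: The limit measure.}
By \eqref{S},
\[
\nu|\nabla_{x,y}\theta_\nu|^2=-\tfrac12\diver(u_\nu\theta_\nu^2)+\tfrac\nu2\Delta_{x,y}\theta_\nu^2+f_\nu\theta_\nu .
\]
The right side converges in distributions. By (2), $\nu|\nabla\theta_\nu|^2$ converges to a nonnegative measure $\mu_*$. Outside $E_q$ the gradients are bounded uniformly in $\nu$, so $\supp\mu_*\subset\bigcap_qE_q$. In particular $\mu_*$ does not charge the boundary of any box.

Let $\Omega$ be a box of generation $q$, whose cell has datum $n_\Omega\in\cN_q$. Apply \eqref{e:entropy} to this cell, rescale, and let $\nu\to0$. As $\iint\Pi_qn_\Omega=\iint n_\Omega\le\tau_q$, we get
\begin{equation}\label{e:mass}
\int_\Omega W(\theta_0)^{-3}\,d\mu_*=H_q^2a_q^2\iint n_\Omega\le\Xi_q\,|\Omega| .
\end{equation}
For $q=0$ the equality gives (3). If $\sigma=0$, then $\Xi_q\le(1+\eta)\tau_0$ by \eqref{e:tau}. The boxes of generation $q$ are disjoint, cover $\supp\mu_*$, and have diameters tending to $0$. Hence \eqref{e:mass} gives (4).

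\medskip
\noindent\textbf{Step 4: Dimension in the nonlinear case.}
Here $\Xi_q\le Ca_q^{-\sigma}$. At each height $z$ the slots are disjoint, so the boxes of generation $q+1$ fill at most a fraction $M_q^{-\sigma}$ of the horizontal section of their parent. The boxes of generation $q$ thus have total volume at most $a_q^\sigma$, and they can be covered by $Ca_q^{\sigma-3}$ balls of radius $a_q$. This gives $\dim\supp\mu_*\le3-\sigma=\gamma_0$.

Let $\rho=\xi a_{q+1}$ with $1\le\xi\le M_q$, and take a horizontal disc of radius $2\rho$. If a box of generation $q+1$ meets it, then the slot of this box covers an area at least $a_{q+1}^2\min\{\xi,M_q^\sigma\}\ge a_{q+1}^2\xi^\sigma$ of the concentric disc of radius $4\rho$. So at most $C\xi^{2-\sigma}$ such boxes meet the disc. For $j>q$, the boxes of generation $j$ therefore cover an area at most
\[
C\xi^{2-\sigma}a_{q+1}^2(a_j/a_{q+1})^\sigma=C\rho^{2-\sigma}a_j^\sigma
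\]
of the disc. Take $j$ so large that these boxes have diameter less than $\rho$. Integrating in $z$ and using \eqref{e:mass} gives $\mu_*(\mathbb B_\rho)\le C\rho^{3-\sigma}$.

\medskip
\noindent\textbf{Step 5: Dimension in the linear case.}
Let $s_0=1-\sigma/\kappa=\gamma_0-2$. By \eqref{e:scales}, $\prod_{j<q}D_j=L_q^{s_0-1+o(1)}$ and $C^qm_q=L_q^{o(1)}$ as $q\to\infty$. Put $Y_q=J_qD_qL_{q+1}/m_{q+1}$. By \eqref{e:hl}, $L_q/m_q$ is an integer multiple of $Y_q$. The last assertion of Lemma \ref{l:split} shows inductively that the boxes of generation $q$ start at heights in $(L_q/m_q)\Z$. It also shows that on the boxes of generation $q+1$ the variable $z$ lies in
\[
\Sigma_{q+1}=\{z:\dist(z,Y_q\Z)\le3m_{q+1}L_{q+1}\}.
\]
Since $Y_q\ge m_{q+1}D_qL_{q+1}$, each interval of $\Sigma_q$ meets at most $C/(D_q\ell_q)$ intervals of $\Sigma_{q+1}$. The projection of $E_q$ on the $z$-axis is therefore covered by $L_q^{-s_0+o(1)}$ intervals of length $6m_qL_q$. This gives $\dim\supp\mu_*\le2+s_0$.

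Let $L_{q+1}\le\rho\le L_q$. The boxes of generation $q+1$ which meet $\mathbb B_\rho$ lie in the concentric ball of radius $3\rho$ and in $\{z\in\Sigma_{q+1}\}$. By \eqref{e:mass} and \eqref{e:tau},
\[
\mu_*(\mathbb B_\rho)\le C\rho^2\Big(m_{q+1}L_{q+1}+\frac\rho{D_q}\Big)\prod_{j\le q}D_j\le C\rho^2\Big(L_{q+1}^{s_0+o(1)}+\rho L_q^{s_0-1+o(1)}\Big)\le C\rho^{2+s_0+o(1)} .
\]
This completes the proof of (5).
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Smooth solutions of \eqref{NS} with $p_\nu=0$ satisfy
\[
\nu|\nabla v_\nu|^2=F_\nu\cdot v_\nu-\tfrac12\partial_t|v_\nu|^2-\tfrac12\diver(v_\nu|v_\nu|^2)+\tfrac\nu2\Delta|v_\nu|^2 .
\]
If $v_\nu$ and $F_\nu$ converge uniformly, the limit is therefore a weak physical solution and
\begin{equation}\label{e:auto}
\nu|\nabla v_\nu|^2\weak\cD[v_0].
\end{equation}

Work in the nonlinear case with $W(c)=1+\eta c$, and let $n\in\cN_0$ have all coefficients equal to $\tau_0$. Then $\iint n=\tau_0(1-(k+7)\delta_0)^2\ge\tau_0/(1+\eta)$.

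We make the cell periodic by two modifications outside $E_0$, both independent of $\nu$. For $x>1-\delta_0$ we have $b_\nu=\nabla^\perp\psi$ with $\psi=-\partial_c(W^3\Pi_0n)(y,z)$. We replace this field by $\nabla^\perp(\chi(x)\psi)$, where $\chi$ is smooth, equals $1$ near $1-\delta_0$ and vanishes near $1$. In the strip $1-\delta_0<y\le1$, where $b_\nu=0$, we replace $\theta_\nu=y$ by a smooth function of $y$ which equals $y$ near $1-\delta_0$ and $y-1$ near $1$.

Now $u_\nu=(b_\nu,W(\theta_\nu))$ is a divergence-free $C^3$ field on $\T^3$. By \eqref{e:u} and Proposition \ref{p:limit}, $u_\nu$ converges in $C^\beta$, $u_\nu\cdot\nabla u_\nu-\nu\Delta u_\nu$ converges in $C^\alpha$, and $\nu|\nabla u_\nu|^2\weak\eta^2\mu_*$. Let $v_\nu$ be a mollification of $u_\nu$, and put $F_\nu=v_\nu\cdot\nabla v_\nu-\nu\Delta v_\nu$. Mollifications converge in $C^3$ for each fixed $\nu$, so the three convergences persist if the mollification scale tends to zero fast enough.

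Replacing $(v_\nu,F_\nu)$ by $(\lambda v_{\nu/\lambda},\lambda^2F_{\nu/\lambda})$ preserves \eqref{NS} and multiplies the limit measure by $\lambda^3$. We choose $\lambda$ so that this measure $\bar\mu$ has mass one. By \eqref{e:auto}, $\cD[v_0]=dt\otimes\bar\mu$.

If $\gamma=3$, parts (3) and (4) of Proposition \ref{p:limit} give $\bar\mu\le(1+\eta)^5\cL^3$, which suffices because $\eta$ is arbitrary. If $\gamma<3$, part (5) and the mass distribution principle give $\dim\supp\bar\mu=\gamma$. \qed

\section{Proof of Theorem \ref{t:A}}\label{s:A}

We work in the linear case and may assume that $\eta$ is small. We attach a stack of cells to a large reservoir of scalar, whose variance they consume. A packet of scalar is then sent through the stack, as in \cite{JSa}.

\medskip
\noindent\textbf{Step 1: The reservoir.}
Let $n\in\cN_0$ have coefficients $u_{ij}=\tau_0(1-|4i/m_0-2|)_+$. The second derivative of a spline is a spline of order $k-2$ whose coefficients are proportional to the second differences of the original ones. Hence
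\[
\int\partial_c^2\Pi_0n\,dz=\int\partial_c^2n\,dz=a(\varrho_1-\varrho_2)
\]
for some $a>0$ and probability densities $\varrho_1,\varrho_2$. They are supported within distance $k/m_0\le\eta$ of $\{\frac14,\frac34\}$ and of $\{\frac12\}$, respectively.

For a large integer $n_*$, stack $n_*$ copies of the cell of Section \ref{s:limit} along $0<z<n_*$. To the right of the stack, $\theta=y$ and $b=\cP[\tilde n]e_1$, where $\tilde n(c,z)=\sum_{i=0}^{n_*-1}\Pi_0n(c,z-i)$.

Let $\lambda=an_*/(1-\eta)$ and $L=\lceil\lambda\rceil+2$. Choose $\chi\in C_c^\infty((1,L);[0,1])$ with $\int\chi=\lambda$ and $\chi=1$ on an interval of length $L-4$. Fix, independently of $n_*$, a smooth $\varrho_0>0$ on $[0,1]$ which equals $1$ near the endpoints and has integral $\eta$. For $1\le x\le L$ and $0\le c\le1$ define
\[
\zeta(x,c,z)=\chi(x)\Big(\int_0^c\big(\varrho_0+(1-\eta)\varrho_1-1\big)-\frac1\lambda\int_{-\infty}^z\partial_c\tilde n(c,z')\,dz'\Big).
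\]
This function vanishes near $c=0$ and $c=1$. At an integer height $z=i\in[0,n_*]$,
\begin{equation}\label{e:res}
1+\partial_c\zeta=1-\chi+\chi\Big(\varrho_0+(1-\eta)\big((1-\tfrac i{n_*})\varrho_1+\tfrac i{n_*}\varrho_2\big)\Big).
\end{equation}
Between consecutive integers it varies by $O(1/n_*)$, so it is positive when $n_*$ is large.

For $1\le x\le L$ define $\theta$ from $\zeta$ as in Lemma \ref{l:graph}. Let $b$ be given by \eqref{e:b} with $r=0$, plus the through-flow $\cP[\tilde n](\theta,z)\nabla^\perp\theta$. These fields do not depend on $\nu$, and they solve \eqref{S} with $r=\nu$ and $f=-\nu\Delta_{x,y}\theta$. Since $-\int\partial_c\partial_z\zeta\,dx=-\cP[\tilde n]$, the field $b$ vanishes near $x=L$. It also vanishes for $z\notin(0,n_*)$.

Finally, make $\theta$ periodic in $y$ as in Section \ref{s:B}, using a very thin strip in which $b=0$, and subtract $\frac12$ from it. We obtain $u_\nu=(b_\nu,1)$ and $\theta_\nu$ on $(\R/L\Z)\times\T\times\R$ with
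\[
\diver u_\nu=0,\qquad u_\nu\cdot\nabla\theta_\nu-\nu\Delta_{x,y}\theta_\nu=f_\nu .
\]
They satisfy (1) and (2) of Proposition \ref{p:limit}, and $\nu|\nabla\theta_\nu|^2$ converges to the sum $\tilde\mu$ of $n_*$ translates of $\mu_*$. As in Section \ref{s:B}, we may mollify $u_\nu$ and $\theta_\nu$ without losing these properties.

For fixed $x$ and $z$, the function \eqref{e:res} is the density of the distribution of the values of $\theta+\frac12$, apart from the thin strip. If $n_*$ is large, the average of $\theta_0^2$ over $(x,y)$ is therefore
\begin{equation}\label{e:var}
\text{at least }\tfrac1{20}\ \text{ for }z\le0,\qquad\text{and at most }\eta\ \text{ for }z\ge n_* .
\end{equation}

\medskip
\noindent\textbf{Step 2: The fourth component.}
Let $0\ne\varphi\in C_c^\infty((-1,0))$ and $t_*=n_*+1$. For $0\le t\le t_*$, the function $\varphi(z-t)\theta_\nu$ is supported in $-1<z<n_*+1$. Let $P\ge n_*+2$ be a multiple of $L$. We regard this function and $u_\nu$ as defined on $(\R/P\Z)^3$. By Proposition \ref{p:limit}(2),
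\[
(\partial_t+u_\nu\cdot\nabla-\nu\Delta)\big(\varphi(z-t)\theta_\nu\big)=\varphi f_\nu-\nu\partial_z^2(\varphi\theta_\nu)=O(\nu^{1/3}).
\]
Let $\psi_\nu$ be the smooth solution of $(\partial_t+u_\nu\cdot\nabla-\nu\Delta)\psi_\nu=0$ with initial datum $\varphi\theta_\nu$, and put $g_\nu=\psi_\nu-\varphi(z-t)\theta_\nu$. The maximum principle gives $|g_\nu|\le C\nu^{1/3}$. The energy identity then gives $\nu\iint|\nabla g_\nu|^2\le C\nu^{2/3}$.

The function $g_\nu(\nu\,\cdot,\nu\,\cdot)$, extended by zero to negative times, solves a parabolic equation with unit diffusivity, bounded drift and source $O(\nu^{4/3})$. Interior estimates bound its $C^{1/2}$ norm in space and time by $C\nu^{1/3}$. Hence $\|g_\nu\|_{C^\beta}\le C\nu^{1/3-\beta}$, which tends to zero since $\beta<1/4$. We conclude that
\begin{equation}\label{e:psi}
\psi_\nu\to\varphi(z-t)\theta_0\ \text{ in }C^\beta,\qquad\nu|\nabla\psi_\nu|^2\weak\varphi(z-t)^2\,dt\otimes\tilde\mu .
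\end{equation}

\medskip
\noindent\textbf{Step 3: Conclusion.}
For $\mathbf x\in\T^3$, $t\in[0,1]$ and $\tilde\nu=\nu P^2/t_*$, set
\[
v_\nu=\Big(\frac{t_*}Pu_{\tilde\nu}(P\mathbf x),\ c_*\psi_{\tilde\nu}(t_*t,P\mathbf x)\Big),\qquad F_\nu=\frac{t_*^2}P\big((u_{\tilde\nu}\cdot\nabla u_{\tilde\nu}-\tilde\nu\Delta u_{\tilde\nu})(P\mathbf x),\ 0\big).
\]
These fields are independent of the fourth variable and solve \eqref{NS} on $\T^4$ with $p_\nu=0$. Part (1) of the theorem follows from Proposition \ref{p:limit}, \eqref{e:psi} and \eqref{e:auto}.

The work $\int F_\nu\cdot v_\nu$ is a constant multiple of $\tilde\nu\int|\nabla u_{\tilde\nu}|^2$, which tends to zero. Integrating \eqref{e:DR} in space gives $\mu_T=-e'(t)\,dt$. The energy is smooth, because it depends on $t$ only through $\varphi$. Choose $P$ so large that the first three components of $v_0$ have energy at most $\eta$, and then $c_*$ so that $e(0)=\frac12$. By \eqref{e:var}, $e(1)\le11\eta$. As $\eta$ is arbitrary, this proves (2).

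By \eqref{e:psi} and Proposition \ref{p:limit}(2), $\mu$ is a rescaling of $\varphi(z-t)^2\,dt\otimes\tilde\mu\otimes\cL^1$. If $\gamma=4$, it has a bounded density by Proposition \ref{p:limit}(4). If $\gamma<4$, Proposition \ref{p:limit}(5) gives $\dim\supp\mu_t\le\gamma$ and $\dim\supp\mu\le\gamma+1$. It also gives $\mu_t(\mathbb B_\rho)\le C_s\rho^s$ and $\mu(\mathbb B_\rho)\le C_s\rho^{s+1}$ for all $s<\gamma$. Since $\mu_t$ has mass $-e'(t)$, the mass distribution principle proves (3). \qed

\section{An obstruction to constant density}\label{s:rigid}

In both theorems the pressure vanishes and a single component of the velocity carries all the anomalous dissipation. Under these conditions the density must degenerate in every open set.

\begin{proposition}\label{p:rigid}
Let $v_\nu$ be smooth solutions of \eqref{NS} which converge uniformly on $[0,1]\times\T^d$. Suppose that, for some $i$, the functions $F_\nu^{(i)}-\partial_ip_\nu$ are uniformly bounded and $\nu|\nabla v_\nu^{(i)}|^2\weak\mu$. Then there is no ball in $(0,1)\times\T^d$ on which $\mu\ge c_0\,\cL^1\otimes\cL^d$ with $c_0>0$. In particular, if $\mu$ has a continuous density, then $\mu=0$.
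\end{proposition}

\begin{proof}
Write $\theta_\nu=v_\nu^{(i)}$. For every integer $j\ge2$,
\[
(\partial_t+v_\nu\cdot\nabla-\nu\Delta)e^{j\theta_\nu}\le\big(Cj-j^2\nu|\nabla\theta_\nu|^2\big)e^{j\theta_\nu}.
\]
Suppose that such a ball exists, and let $0\le\chi\le1$ be a nonzero test function supported in it. Test the inequality with $\chi^j$ and let $\nu\to0$. With $g=\chi e^{\theta_0}$ we obtain
\[
c_0j^2\int g^j\le Cj\int\chi^{j-1}e^{j\theta_0}\le Cj\int g^{j-1}\le Cj\Big(\int g^j\Big)^{1-1/j},
\]
where $C$ does not depend on $j$. Thus $\|g\|_{L^j}\le C/j$. This is impossible, since $\|g\|_{L^j}\to\max g>0$.
\end{proof}

\end{document}
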